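\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Spin}{\mathrm{Spin}}

\title{A non-spin cusped hyperbolic 4-manifold from fifteen squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Riolo and Rizzi: some cusped, orientable, arithmetic hyperbolic four-manifold is not spin. Our example has Euler characteristic two.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout this note, hyperbolic manifolds are connected, complete and of finite volume, and the non-compact ones are called \emph{cusped}. By work of Deligne and Sullivan \cite{DS,S} (see also \cite{LR}), each of them has a finite cover that is spin. For orientable manifolds of dimension at most three, no cover is needed.

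In higher dimensions the situation is different. Orientable hyperbolic $n$-manifolds that are not spin were found by Martelli, Riolo and Slavich \cite{MRS} in the closed case for $n \geq 4$, and by Long and Reid \cite{LR} in the cusped case for $n \geq 5$. The remaining case was settled by Riolo and Rizzi \cite{RR}, and our purpose is to give a simpler proof of their result:

\begin{thm} \label{thm:main}
Some cusped, orientable, arithmetic hyperbolic $4$-manifold $M$ has no spin structure.
\end{thm}

Long and Reid place the obstruction in a cusp section, which is impossible when the sections have dimension three. Riolo and Rizzi, following \cite{MRS}, place it in an oriented surface of self-intersection one. They assemble three $3$-manifolds with corners around the surface, thicken their union with copies of a polytope with $22$ facets, check that the facets of the thickening are embedded, and double repeatedly along them.

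We also use a surface, but only as a cycle modulo $2$, and we look for it in a manifold that can be written down at once. The manifold $M$ is given by a colouring of a right-angled polytope with $10$ facets, and the surface consists of fifteen squares of the dual cube complex. A spin structure would put a sign on each edge so that the product around every square is $-1$. This cannot be done, because fifteen is odd.

Our example has $\chi(M) = 2$, so its volume is only twice the smallest possible. Our surface is non-orientable, so the additional conclusions of \cite{RR} on odd intersection forms and plane bundles are not reproved here.

The tools are classical. The polytope appears in the works of Ratcliffe--Tschantz \cite{RT} and Potyagailo--Vinberg \cite{PV}. Colourings go back to Vesnin \cite{V} and Davis--Januszkiewicz \cite{DJ}, and those of this polytope were studied by Kolpakov--Slavich \cite{KS}. Counting squares is a cellular version of the formula for $w_2$ of a small cover \cite[Corollary 6.8]{DJ}. We justify it directly in the Clifford algebra, as is often done for flat manifolds (see eg \cite{GS}). What we add is the choice of the colouring and of the squares.

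Section \ref{sec:summary} states what we prove and what we quote, Section \ref{sec:P} describes the polytope, and Section \ref{sec:constr} contains the proof.

\section{Summary} \label{sec:summary}

We prove Theorem \ref{thm:main} in the following more precise form.

\begin{thm} \label{thm}
There is a torsion-free subgroup $\Gamma < \PO(1,4;\matZ)$ of finite index such that $M = \matH^4/\Gamma$ is cusped, orientable and not spin, and $\chi(M) = 2$.
\end{thm}

The group $\Gamma$ will be the kernel of a homomorphism from a right-angled reflection group onto $(\matZ/2\matZ)^5$. We rely on two standard facts.

\begin{enumerate}
\item \label{fact:cox} Let $P \subset \matH^4$ be a right-angled polytope. The reflections $r_F$ in its facets generate a discrete group $W$ with fundamental domain $P$. Defining relations are $r_F^2 = 1$, and $(r_F r_{F'})^2 = 1$ for orthogonal facets $F, F'$. The stabiliser of a point of $P$ is generated by the reflections in the facets through it \cite[Chapter 5, \S 1]{VS}.
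\item \label{fact:spin} An orientable hyperbolic manifold $\matH^4/\Gamma$ is spin if and only if the connected double cover $\Spin^+(1,4) \to \Isom^+(\matH^4)$ maps some subgroup $\hat\Gamma$ isomorphically onto $\Gamma$ \cite[Theorem 2.1]{RRT}.
\end{enumerate}

We use the usual model of this double cover. Let $\matR^{1,4}$ have basis $e_0, \ldots, e_4$ and product $\langle x,y \rangle = -x_0y_0 + x_1y_1 + \ldots + x_4y_4$, and consider its Clifford algebra, in which
$$vw + wv = 2 \langle v,w \rangle \qquad \mbox{for all } v,w \in \matR^{1,4}.$$
The vectors $v$ with $\langle v,v \rangle = 1$ generate a multiplicative group. Sending $v$ to the reflection $x \mapsto x - 2\langle x,v \rangle v$ maps this group onto $\Isom(\matH^4)$ with kernel $\{\pm1\}$, and $\Spin^+(1,4)$ is the preimage of $\Isom^+(\matH^4)$.

\section{The polytope} \label{sec:P}

To each of the ten unordered pairs $F \subset \{0,1,2,3,4\}$ we associate a vector $v_F \in \matR^{1,4}$:
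$$v_{\{0,i\}} = -e_i, \qquad v_{\{i,j\}} = e_0 + e_k + e_l, \qquad \mbox{where } \{i,j,k,l\} = \{1,2,3,4\}.$$
These vectors satisfy
$$\langle v_F, v_{F'} \rangle = |F \cap F'| - 1.$$
Thus they are unit vectors, and two distinct hyperplanes $v_F^\perp$ and $v_{F'}^\perp$ of $\matH^4$ are orthogonal if the pairs $F$ and $F'$ share an element, and disjoint otherwise. The ten inequalities $\langle x, v_F \rangle \leq 0$ therefore define a right-angled polytope $P \subset \matH^4$. We name its facets by the corresponding pairs, and call $W$ its reflection group.

\begin{lemma} \label{lem:P}
The polytope $P$ is non-compact and has finite volume. The group $W$ is a finite-index subgroup of $\PO(1,4;\matZ)$, and $\chi(W) = 1/16$.
\end{lemma}

\begin{proof}
In the coordinates $y_i = x_i/x_0$ of the Klein model, the inequalities read $y_i \geq 0$ and $y_i + y_j \leq 1$ for $i \neq j$. Let $m \leq 1$ be the largest coordinate of a solution $y \in \matR^4$. If $m \leq 1/2$ then $|y|^2 \leq 1$, and otherwise
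$$|y|^2 \leq m^2 + 3(1-m)^2 = 1 - 2(2m-1)(1-m) \leq 1.$$
So $P$ is the convex hull of finitely many points of the closed unit ball, and has finite volume. It has the ideal vertex $(1,0,0,0)$. Since the $v_F$ are integral unit vectors, $W$ is contained in $\PO(1,4;\matZ)$, and the index is finite because the volume is.

A family of pairwise intersecting pairs either has a common element or is a triangle. Hence there are $1, 10, 30, 30, 5$ sets of $0,1,2,3,4$ pairwise orthogonal facets, respectively, and no larger ones. This gives $\chi(W) = 1 - \frac{10}2 + \frac{30}4 - \frac{30}8 + \frac5{16} = \frac1{16}$.
\end{proof}

From now on, indices are taken modulo $5$, and we write the ten facets as
$$A_n = \{n, n+1\}, \qquad B_n = \{n, n+2\}, \qquad n \in \matZ/5\matZ.$$

\section{The construction} \label{sec:constr}

We define $M$, exhibit the fifteen squares, and deduce that $M$ is not spin.

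\subsection{The 4-manifold $M$} \label{sec:M}

Let $V = (\matZ/2\matZ)^5$, with basis $a_0, \ldots, a_4$. We colour the facets of $P$ as follows:
$$\lambda(A_n) = a_n, \qquad \lambda(B_n) = a_{n-1} + a_n + a_{n+1}.$$
The ten colours are distinct. By Fact \ref{fact:cox}, the assignment $r_F \mapsto \lambda(F)$ extends to a surjective homomorphism $W \to V$. Let $\Gamma$ be its kernel, and $M = \matH^4/\Gamma$.

\begin{prop} \label{prop:M}
The group $\Gamma$ is torsion-free, and $M$ is a cusped, orientable, arithmetic hyperbolic manifold with $\chi(M) = 2$.
\end{prop}

\begin{proof}
Each colour has an odd number of non-zero coordinates, so a sum of an odd number of colours is never zero. In particular, $\Gamma$ preserves the orientation.

A non-trivial element of finite order of $W$ fixes a point of $\matH^4$. By Fact \ref{fact:cox}, it is conjugate to the product of the reflections in $k$ pairwise orthogonal facets, with $1 \leq k \leq 4$. We must check that the colours of these facets have non-zero sum. We have just seen this for odd $k$, and it holds for $k = 2$ because the colours are distinct. If $k = 4$, the facets are the four pairs $A_{n-1}, A_n, B_{n-2}, B_n$ containing some $n$, and $a_{n+1}$ appears only in the colour of $B_n$.

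So $\Gamma$ is torsion-free. It has index $32$ in $W$, and the rest follows from Lemma \ref{lem:P}.
\end{proof}

\subsection{The fifteen squares} \label{sec:squares}

Let $G$ be the graph with vertex set $V$ in which $x$ and $x + \lambda(F)$ are joined by one edge, labelled $F$, for every $x \in V$ and every facet $F$. It is dual to the tessellation of $M$ into $32$ copies of $P$. A \emph{square} is a $4$-cycle of $G$ whose labels are $F, F', F, F'$ for two orthogonal facets $F$ and $F'$.

\begin{prop} \label{prop:squares}
There are fifteen squares such that every edge of $G$ belongs to exactly two of them or to none.
\end{prop}

\begin{proof}
Set $c_n = a_n + a_{n+1}$ and $t = a_0 + \ldots + a_4$. Consider the following six families of five edges:
$$X_n = [0, a_n], \qquad Y_n = [t, c_n], \qquad E^d_n = [c_n, a_{n+d}] \quad \mbox{for } d = -1, 0, 1, 2.$$
For each $n \in \matZ/5\matZ$ we take three $4$-cycles:
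$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|llll|llll}
F,\ F' & \multicolumn{4}{c|}{\mbox{vertices, in cyclic order}} & \multicolumn{4}{c}{\mbox{edges}} \\ \hline
A_n,\ A_{n+1} & 0 & a_n & c_n & a_{n+1} & X_n & E^0_n & E^1_n & X_{n+1} \\
A_n,\ B_n & a_{n+1} & c_n & a_{n-1} & c_{n-1} & E^1_n & E^{-1}_n & E^0_{n-1} & E^2_{n-1} \\
B_n,\ B_{n+2} & t & c_{n+2} & a_{n+1} & c_{n-1} & Y_{n+2} & E^{-1}_{n+2} & E^2_{n-1} & Y_{n-1}
\end{array}
$$
In each row, the pairs $F$ and $F'$ share an element, and consecutive vertices differ alternately by $\lambda(F)$ and $\lambda(F')$. So these cycles are squares. Each of the six families appears twice in the table. Hence, as $n$ varies, each of the thirty edges appears exactly twice.
\end{proof}

Although we will not need this, the fifteen squares, once filled in, form a closed surface of Euler characteristic $12 - 30 + 15 = -3$. Its cell structure is dual to the well-known tessellation of the real moduli space $\overline{\mathcal M}_{0,5}(\matR)$ into twelve pentagons \cite{D}.

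\subsection{The obstruction} \label{sec:obstruction}

Together with Proposition \ref{prop:M}, the following proves Theorem \ref{thm}, and hence Theorem \ref{thm:main}.

\begin{prop}
The manifold $M$ is not spin.
\end{prop}

\begin{proof}
Let $\tilde W$ be the preimage of $W$ in the group generated by the unit vectors of the Clifford algebra. It contains the lift $v_F$ of each $r_F$. We have $v_F^2 = 1$ and, since orthogonal vectors anticommute,
\begin{equation} \label{eq:square}
v_F v_{F'} v_F v_{F'} = -1 \qquad \mbox{for orthogonal facets } F, F'. \tag{$*$}
\end{equation}

Suppose that $M$ is spin, and let $\hat\Gamma < \tilde W$ be a lift of $\Gamma$ as in Fact \ref{fact:spin}. Since $-1 \notin \hat\Gamma$, the map of coset spaces
$$\hat\Gamma \backslash \tilde W \longrightarrow \Gamma \backslash W = V$$
is two-to-one, and $-1$ exchanges the two cosets in each fibre. Choose a coset $s(x)$ above each $x \in V$. If $e = [x,y]$ is an edge of $G$ with label $F$, then $s(x) v_F$ lies above $x + \lambda(F) = y$. So
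$$s(x)\, v_F = \varepsilon(e)\, s(y)$$
for a unique sign $\varepsilon(e) = \pm 1$. Multiplying on the right by $v_F$ gives $s(y)\, v_F = \varepsilon(e)\, s(x)$, so the sign does not depend on the direction in which $e$ is traversed.

By \eqref{eq:square}, the product of the four signs around any square is $-1$. Now multiply these products over the fifteen squares of Proposition \ref{prop:squares}. Every edge that occurs does so twice, so we get $1 = (-1)^{15}$, a contradiction.
\end{proof}

\end{document}
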